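\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sta}{\mathrm{sta}}
\newcommand{\Hf}{H^1_{\mathrm{f}}}

\begin{document}
\title{Non-vanishing of crystalline $\Ll$-invariants}
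\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that the Greenberg--Benois $\Ll$-invariant of the symmetric square of any elliptic curve over $\Q$ is non-zero at all but finitely many supersingular primes. This follows from a general congruence: in the Fontaine--Laffaille range, and when the Selmer group is trivial, harmonic numbers govern the $\Ll$-invariant modulo $p$. We also obtain non-vanishing theorems for even symmetric powers of modular forms and for the standard and adjoint representations of Siegel--Hilbert forms of any genus.

\tableofcontents

\section{Introduction}

Let $V$ be the $p$-adic realization of a critical motive, semistable at $p$. A \emph{regular submodule} is a $(\varphi,N)$-stable complement $D$ of $\Fil^0$ in $\Dd_{\mathrm{st}}(V)$. To each $D$ should correspond a $p$-adic $L$-function, whose value at $s=0$ is the algebraic part of $L(V,0)$ times a product of Euler-type factors. Some of these factors can be zero, and the following is then expected \cite{Gr,Ben}.

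\begin{conj}[Greenberg, Benois]
Suppose that $L(V,0)\neq0$ and that $e$ factors vanish.
\begin{itemize}
\item[i)] The $p$-adic $L$-function vanishes to order at least $e$. Its coefficient of order $e$ is the product of the algebraic part of $L(V,0)$, the remaining factors, and a number $\Ll(V,D)$ defined by Galois cohomology.
\item[ii)] The order is exactly $e$, that is, $\Ll(V,D)\neq0$.
\end{itemize}
\end{conj}

This paper is about ii). Many formulas express $\Ll(V,D)$ through derivatives of Hecke eigenvalues: see Hida \cite{Hi} and Mok \cite{Mok} for symmetric squares and Rosso \cite{Ro} for Siegel--Hilbert forms. They do not decide whether it is zero for a given form. That question has mostly been treated as one of transcendence. It is settled for elliptic curves over $\Q$ with split multiplicative reduction \cite{BDGP}, for Dirichlet characters \cite{FG}, and for symmetric powers of ordinary CM forms \cite{Ha}. The algebraic independence of $p$-adic logarithms, recently announced by OpenAI (see \cite[\S3]{Sh}), concerns the invariants which are built from logarithms of algebraic numbers. For a non-CM form at a good prime, there are results for all but finitely many members of a Hida family \cite{Hi}, and numerical verifications \cite{DHH}. We know of no non-CM form for which non-vanishing had been proved at infinitely many primes.

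We shall prove non-vanishing without transcendence, by computing $\Ll(V,D)$ modulo $p$. Write $\Ad(f)$ for the three-dimensional adjoint representation of a newform $f$. Each root $\alpha$ of the Hecke polynomial at $p$ defines a regular submodule $D_\alpha$ with one trivial zero.

\begin{theo}\label{teoA}
Let $f$ be a newform of weight two. For all but finitely many primes $\lambda\mid p$ of its coefficient field at which $f$ is not ordinary, and for both roots $\alpha$,
\[
\Ll(\Ad(f),D_\alpha)\equiv-1 \pmod{\sqrt p}.
\]
In particular, for every elliptic curve over $\Q$ these $\Ll$-invariants are non-zero at all but finitely many supersingular primes.
\end{theo}

By Elkies \cite{El}, this gives infinitely many primes for every elliptic curve.

We now turn to higher rank. Let $E/\Q_p$ be a sufficiently large finite extension, with integers $\oo$ and maximal ideal $\mm$. Let $V$ be an $E$-linear representation of $G_F$, unramified almost everywhere, where $F$ is a totally real field in which $p$ is unramified. Fix a stable lattice $T$ and put $V'=V^*(1)$, $T'=T^*(1)$. We call \emph{degrees} the jumps of the Hodge filtration, so that $\Q_p(1)$ has degree $-1$. We consider two hypotheses.
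\begin{itemize}
\item[\bfseries FL)] $V$ is crystalline above $p$, with degrees in $[-h,h]$, where $h\geq1$ and $p>2h+1$.
\item[\bfseries S)] $H^0(F,V)=H^0(F,V')=0$, and the Bloch--Kato Selmer groups $\Hf(F,V/T)$ and $\Hf(F,V'/T')$ are zero.
\end{itemize}
Hypothesis {\bfseries S} is the integral form of the conditions under which the $\Ll$-invariant is defined. For the motives below, the Bloch--Kato conjecture predicts it for almost all $p$. For $\Ad(f)$ this is a theorem \cite{DFG}.

The next statement applies to the adjoint of a non-ordinary Hilbert form of parallel weight two. It also applies to the standard representation of a Siegel--Hilbert form of any genus which is ordinary at $p$ except for a three-dimensional middle piece.

\begin{theo}\label{teoB}
Suppose that $p$ splits completely in $F$, and let $d=[F:\Q]$. Suppose that $V$ satisfies {\bfseries FL} and {\bfseries S} and is supersingular in the middle (Definition \ref{defss}). Then the $2^d$ regular submodules $D_{\underline\alpha}$ given by the refinements satisfy
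\[
\sum_{\underline\alpha}\Ll(V,D_{\underline\alpha})\equiv(-2)^d\pmod p .
\]
If the traces $a_\pp$ of the middle pieces lie in $p\oo$, then $\Ll(V,D_{\underline\alpha})\equiv(-1)^d \pmod{\sqrt p}$ for every $\underline\alpha$.
\end{theo}

At ordinary primes we allow higher weights, and we use the submodule $D_+$ on which $\varphi$ has positive slopes. Let $H_n=1+\frac12+\dots+\frac1n$, $H_0=0$, and let $P_m$ be the Legendre polynomial.

\begin{theo}\label{teoC}
Let $f$ be a newform of weight $k\geq2$, character $\varepsilon$ and level prime to $p$. Suppose that it is ordinary, with unit root $\alpha$, and that $\bar\rho_f$ is not split on $G_{\Q_p}$. If $k=2$, suppose that $\alpha^2\not\equiv\varepsilon(p)\pmod\mm$. Let $V=\mathrm{Sym}^{2m}\rho_f\otimes\det^{-m}\otimes\chi$, where $m\geq1$ and $\chi$ is a Dirichlet character with $\chi(p)=1$ and $\chi(-1)=(-1)^{m+1}$. If $p>2m(k-1)+1$ and {\bfseries S} holds, then $D_+$ is regular and
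\[
\Ll(V,D_+)\equiv-\int_0^1\frac{1-P_m(2x^{k-1}-1)}{1-x}\,dx \pmod p .
\]
The integral is a positive rational number. It equals $2H_{k-1}$ if $m=1$ and $2H_m$ if $k=2$. Thus $\Ll(V,D_+)\neq0$ if $p$ is large in terms of $k$ and $m$.
\end{theo}

Finally, let $\pi$ be a cohomological Siegel--Hilbert form of genus $g$, with standard representation $V_\sta$. Let $V$ be either $\Ad(V_{\mathrm{spin}})=\bigwedge^2V_\sta$ or $V_\sta\otimes\chi$, with $\chi$ of finite order and trivial on the decomposition groups above $p$. When $V_\sta$ is crystalline and ordinary, its Fontaine--Laffaille module gives a triangular matrix $A_\tau\in\mathrm{SO}_{2g+1}(\oo)$ for each embedding $\tau$ of $F$ (see \S\ref{Siegel}). Modulo $\mm$ these matrices describe the residual representation above $p$.

\begin{theo}\label{teoD}
There is an explicit non-zero rational function $R$, defined over $\Q$ and depending only on the weight and the splitting of $p$ in $F$, with the following property. Suppose that $p$ is large in terms of the weight and $[F:\Q]$, and that $V_\sta$ is crystalline and ordinary above $p$. Suppose that $V$ satisfies {\bfseries S}, that no eigenvalue of $p\varphi$ on $\Dd_\cris(V)$ lies in $1+\mm$, and that the $A_\tau$ are transversal (an open dense condition modulo $\mm$). Then $D_+$ is regular and
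\[
\Ll(V,D_+)\equiv R\big((A_\tau)_\tau\big)\pmod p .
\]
In particular $\Ll(V,D_+)\neq0$ unless the residual matrices lie in a proper closed subset.
\end{theo}

The method has a limit. For Greenberg's ordinary submodule it only shows that the $\Ll$-invariant is divisible by $p$ (Remark \ref{remord}), and it says nothing at Steinberg primes. We do not prove non-vanishing in those cases.

Here is the idea of the proof. The $\Ll$-invariant is obtained by pairing global classes with certain local semistable classes, which generalize the Kummer class of $p$. These local classes need not be integral. They become integral after an explicit crystalline correction, which comes from truncating the series $\log(u/p)$ and setting $u=0$. Under {\bfseries S} the global classes are as divisible by $p$ as the local theory allows, and the correction is then the dominant term.

Harmonic numbers arise from truncated logarithms in the lattices of two-dimensional semistable representations studied by Breuil and M\'ezard \cite{BM}, and our local construction is in their spirit. The value $-1$ in Theorem \ref{teoA} was suggested by the reductions of slope one computed in \cite{BGR}. Combining the two refinements is a familiar device for $p$-adic heights at supersingular primes \cite{BPR}.

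Section \ref{local} contains the local construction. In Section \ref{global} we recall the definition of the $\Ll$-invariant and prove the general congruence. Sections \ref{ss} and \ref{ordinary} treat supersingular and ordinary primes.

\section{Some results on Fontaine--Laffaille modules}\label{local}

In this section $V$ is a representation of $G_{\Q_p}$ satisfying {\bfseries FL}, so $p\geq2h+3$. Put $\Dd=\Dd_\cris(V)$. By \cite{FL}, the lattice $T$ corresponds to a lattice $M\subset\Dd$ with $M=\sum_jp^{-j}\varphi(\Fil^jM)$. This correspondence is exact and fully faithful, also modulo $\mm$. It respects duals, twists and tensor products as long as the degrees stay in an interval of length at most $p-2$.

Choose a splitting $M=\bigoplus M_j$ of the filtration. There is an automorphism $A$ of $M$ such that
\[
\varphi=p^jA\quad\text{on }M_j .
\]
We define the \emph{harmonic operator} $\Hh$ on $M$ as multiplication by $H_j$ on $M_j$ for $j>0$, and as zero on $M_j$ for $j\leq0$. We give $M^*$ the dual grading. The transpose of $\Hh$ then sends $Y=\sum Y_j$ to $\Hh^*Y=\sum_{j>0}H_jY_{-j}$.

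We identify $\Dd'=\Dd_\cris(V')$ with $\Dd^*$, endowed with $\varphi'=p^{-1}\varphi$ and $\Fil^i\Dd'=\Fil^{i+1}\Dd^*$. The lattice of $T'$ is $M^*$. We also write $\varphi'$ for the Frobenius of $B_{\mathrm{st}}\otimes\Dd'$. We need two standard facts.

First, put $\Mm=t^{1-h}A_\cris\otimes M^*\subset B_\cris\otimes\Dd'$. The sequence
\begin{equation}\label{fund}
0\longrightarrow T'\longrightarrow\Fil^0\Mm\xrightarrow{\;1-\varphi'\;}\Mm\longrightarrow0
\end{equation}
is exact \cite{FL,Ni}. It is a twist of the integral fundamental exact sequence for a module with degrees in $[0,2h]$, where $2h\leq p-2$.

Second, if $1-\varphi'$ is invertible, then by \cite[Lemma 4.5]{BK} the image of $\Hf(\Q_p,T')$ in $H^1(\Q_p,V')$ is
\begin{equation}\label{BKlat}
\exp\big((1-\varphi')^{-1}M^*\big).
\end{equation}

We now introduce the semistable classes. Let $u=[p^\flat]\in A_\cris$ and $\ell=\log u\in B_{\mathrm{st}}$, and put $N=-d/d\ell$. We embed $B_{\mathrm{st}}$ in $B_{\mathrm{dR}}$ using $\log_p(p)=0$.

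\begin{defin}
Let $\mathbf M$ be a crystalline $(\varphi,\Gamma)$-module over the Robba ring $\rr$. Let $Y,b\in\Dd_\cris(\mathbf M)$, where Frobenius acts on $Y$ by $p^{-1}$. We denote by $z(Y,b)\in H^1(\mathbf M)$ the class of the extension which corresponds, under Berger's equivalence \cite{Ber}, to
\[
\Dd_\cris(\mathbf M)\oplus E\mathbf e,\qquad\varphi\mathbf e=\mathbf e,\quad N\mathbf e=Y,\quad\mathbf e+b\in\Fil^0 .
\]
\end{defin}

The class $z(Y,b)$ is linear in $(Y,b)$ and functorial in $\mathbf M$. For the module of $V'$, the condition on $Y$ reads $Y\in(\Dd^*)^{\varphi=1}$. Suppose that $w\in B_{\mathrm{st}}\otimes\Dd'$ satisfies
\begin{equation}\label{wcond}
w\in\ell\otimes Y+B_\cris\otimes\Dd',\qquad\varphi'w=w,\qquad w-b\in\Fil^0(B_{\mathrm{dR}}\otimes\Dd').
\end{equation}
Then $\sigma\mapsto(\sigma-1)w$ is a cocycle with values in $V'$. It represents $z(Y,b)$, because in the associated extension we can take $\mathbf e=1-w$. In particular $z(0,b)=\exp(b)$. Taking $w=\log[q^\flat]$ for $V'=E(1)$, we see that the Kummer class of $q\in\Q_p^\times$ is $z(\ord_pq,\log_pq)$.

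The following proposition is the key to the paper.

\begin{prop}\label{key}
Let $Y\in M^*$ be fixed by $\varphi$. Then $z(Y,-\Hh^*Y)$ lies in the image of $H^1(\Q_p,T')$.
\end{prop}

\begin{proof}
Call an element \emph{integral} if it lies in $A_\cris\otimes M^*\subset\Mm$. Since $\varphi Y\in M^*$, we have
\begin{equation}\label{Ydiv}
Y_{-j}\in p^jM^*,\qquad\varphi(Y_{-j})\in M^*\qquad(j>0).
\end{equation}
Note also that $\varphi'(M^*)\subset p^{-h-1}M^*$. Put $y=1-u/p$ and $v=u^p/p$. Then $y\in\Fil^1B_{\mathrm{dR}}$, the elements $py$ and $v$ lie in $A_\cris$, and
\[
\ell=-\sum_{n\geq1}\frac{y^n}{n}\ \text{ in }B_{\mathrm{dR}},\qquad\varphi(y)=1-v,\qquad v=p^{p-1}(1-y)^p,\qquad\varphi(v)=p^{p-1}v^p .
\]
For $\sigma\in G_{\Q_p}$ we have $\sigma\ell=\ell+c_\sigma t$ with $c_\sigma\in\Z_p$, and $\sigma v=e^{pc_\sigma t}v\equiv v\pmod{pA_\cris}$.

\emph{Step 1: the filtration.} For $1\leq j\leq h$ let
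\[
Q_j(X)=\sum_{n=1}^j\frac{(1-X)^n-1}{n}\in X\Z_p[X],\qquad\text{and put}\qquad s_0=\sum_{j=1}^hQ_j(u/p)\otimes Y_{-j}.
\]
As $Q_j$ has degree $j$, the element $s_0$ is integral by \eqref{Ydiv}. We have
\[
\ell\otimes Y+s_0+\Hh^*Y=\sum_{j\geq0}\ell\otimes Y_j+\sum_{j>0}\Big(\ell+\sum_{n=1}^j\frac{y^n}n\Big)\otimes Y_{-j}.
\]
Here $Y_i\in\Fil^{i-1}\Dd'$, $\ell\in\Fil^1$, and the bracket lies in $\Fil^{j+1}$. So the sum lies in $\Fil^0$.

\emph{Step 2: the Frobenius.} The element $\ell\otimes Y$ is fixed by $\varphi'$. By \eqref{Ydiv},
\[
s_1:=\varphi's_0=p^{-1}\sum_jQ_j(v)\otimes\varphi(Y_{-j})\in p^{-1}v\,\Z_p[v]\otimes M^*.
\]
Hence $(\sigma-1)s_1$ is integral for every $\sigma$. Moreover $\varphi's_1\in p^{p-h-3}A_\cris\otimes M^*$ is integral.

The formula for $v$ shows that $s_1\in p^{p-2}\Z_p[y]\otimes M^*$. Let $s_2$ be its truncation to the terms of degree at most $h$ in $y$. Then $s_1-s_2\in\Fil^{h+1}B_{\mathrm{dR}}\otimes\Dd'\subset\Fil^0$. The element $s_2$ is integral, because $py\in A_\cris$ and $p-2\geq h$. So is $\varphi's_2$, because $\varphi(y)\in A_\cris$ and $p-2\geq h+1$.

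Put $w_1=\ell\otimes Y+s_0+s_1-s_2$. We have shown that $w_1+\Hh^*Y\in\Fil^0$, that all $(\sigma-1)w_1$ are integral, and that
\[
(1-\varphi')w_1=s_0-\varphi's_1-s_2+\varphi's_2
\]
is integral.

\emph{Step 3: conclusion.} By \eqref{fund} there is $w_2\in\Fil^0\Mm$ with $(1-\varphi')w_2=(1-\varphi')w_1$. Then $w=w_1-w_2$ satisfies \eqref{wcond} with $b=-\Hh^*Y$. Its cocycle takes values in $V'\cap\Mm=T'$.
\end{proof}

We shall also use the following lemma.

\begin{lemma}\label{inv}
Suppose that $T$ has a saturated subrepresentation $T^-$ with degrees $\leq-1$ such that $T/T^-$ has degrees $\geq-1$. If no eigenvalue of $p\varphi$ lies in $1+\mm$, then $(1-p\varphi)^{-1}M\subset M$.
\end{lemma}

\begin{proof}
Let $M^-$ correspond to $T^-$. The operator $\psi=(p\varphi)^{-1}$ preserves $M^-$, and $1-\psi$ has unit determinant there. So $(1-p\varphi)^{-1}=-\psi(1-\psi)^{-1}$ preserves $M^-$.

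Similarly, $1-p\varphi$ is an automorphism of $M/M^-$. We have $M=M^-+\Fil^{-1}M$ and $p\varphi(\Fil^{-1}M)\subset M$. Hence every element of $M$ lies in $(1-p\varphi)\Fil^{-1}M+M^-$, which is contained in $(1-p\varphi)M$.
\end{proof}

\section{The $\Ll$-invariant modulo $p$}\label{global}

\subsection{Definition of the $\Ll$-invariant}

The $\Ll$-invariant of a representation of $G_F$ is that of its induction to $\Q$; see \cite[\S3]{Ro} for the comparison with a direct definition. Induction preserves {\bfseries FL} and {\bfseries S}, so we take $F=\Q$ in this section. We assume {\bfseries FL}, {\bfseries S} and the following condition, which will be clear in each application:
\begin{equation}\label{sscond}
\text{$\varphi$ is semisimple at $1$ on $\Dd$, and $p^{-1}$ is not an eigenvalue.}
\end{equation}
The second part says that $1-\varphi'$ is invertible on $\Dd'$.

We identify $H^1(\Q_p,E)$ with $\mathrm{Hom}(\Q_p^\times,E)$. We normalize local duality so that the pairing of $c$ with the Kummer class of $q$ is $c(q)$. We define $\exp^*:H^1(\Q_p,V)\to\Fil^0\Dd$ by
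\[
\langle\exp^*c,b\rangle=\langle c,z(0,b)\rangle .
\]
By \eqref{sscond} and \cite[\S3]{BK}, this map is surjective with kernel $\Hf(\Q_p,V)$.

Let $\mathcal S\subset H^1(\Q,V)$ be the space of classes unramified away from $p$. Hypothesis {\bfseries S} implies $\Hf(\Q,V)=\Hf(\Q,V')=0$. By Poitou--Tate duality, $\exp^*:\mathcal S\to\Fil^0\Dd$ is then bijective. We write $c_x$ for the preimage of $x$.

Let $D$ be a regular submodule and $D_1=D+\Dd^{\varphi=1}$. Let $\mathbf D\subset\mathbf D_1$ be the corresponding saturated submodules of the $(\varphi,\Gamma)$-module of $V$, and $W=\mathbf D_1/\mathbf D$. We recall the following from \cite[\S1.5, \S2.2]{Ben}. One has $H^0(W)=D_1/D$, and the inclusion $(D_1/D)\otimes\rr\to W$ induces an isomorphism
\[
(D_1/D)\otimes\mathrm{Hom}(\Q_p^\times,E)\cong H^1(W).
\]
The space $H^1(\mathbf D_1)$ injects into $H^1(\Q_p,V)$. For $c\in H^1(\mathbf D_1)$, we write its image in $H^1(W)$ as $\rho_{\mathrm f}(c)\otimes\ord_p+\rho_{\mathrm c}(c)\otimes\log_p$. Let $H^1(D,V)\subset\mathcal S$ consist of the classes whose restriction at $p$ lies in $H^1(\mathbf D_1)$. Then $\rho_{\mathrm c}:H^1(D,V)\to D_1/D$ is bijective.

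\begin{defin}
We put $L_D=-\rho_{\mathrm f}\circ\rho_{\mathrm c}^{-1}\in\mathrm{End}(D_1/D)$ and $\Ll(V,D)=\det L_D$.
\end{defin}

Signs vary in the literature. Ours is the one which gives $\log_pq/\ord_pq$ for a Tate curve.

\subsection{The congruence}

For $x\in\Fil^0\Dd$ and $Y\in(\Dd^*)^{\varphi=1}$ we put
\[
\Lambda(x,Y)=\langle c_x,z(Y,0)\rangle .
\]
This bilinear form does not involve $D$, but it determines all the $L_D$. Note that $\Fil^0\Dd\cap D_1\to D_1/D$ is bijective, and that $(D^\perp)^{\varphi=1}$ is the dual of $D_1/D$.

\begin{lemma}\label{pair}
For $x\in\Fil^0\Dd\cap D_1$ and $Y\in(D^\perp)^{\varphi=1}$ we have $\langle L_Dx,Y\rangle=-\Lambda(x,Y)$.
\end{lemma}

\begin{proof}
Let $c\in H^1(\mathbf D_1)$ and $b\in D^\perp$. Consider the morphisms
\[
\mathbf D^\dagger_{\mathrm{rig}}(V')\longrightarrow\mathbf D_1^*(1)\longleftarrow W^*(1)\longrightarrow(D_1/D)^*\otimes\rr(1).
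\]
The pair $(Y,b)$ defines a class $z(Y,b)$ for each of the four modules, and these classes correspond under the three maps. Local duality for $(\varphi,\Gamma)$-modules \cite{Liu} is functorial. So we may compute $\langle c,z(Y,b)\rangle$ in the last module, where we are dealing with Kummer classes. This gives
\[
\langle c,z(Y,b)\rangle=\langle\rho_{\mathrm f}(c),Y\rangle+\langle\rho_{\mathrm c}(c),b\rangle .
\]
Taking $Y=0$, we see that $\exp^*c$ lies in $D_1$ and is congruent to $\rho_{\mathrm c}(c)$ modulo $D$. So the class of $H^1(D,V)$ whose image under $\rho_{\mathrm c}$ is $x \bmod D$ is $c_x$. We conclude by taking $c=c_x$ and $b=0$.
\end{proof}

\begin{theo}\label{main}
Let $Y\in M^*$ be fixed by $\varphi$, and let $x\in\Fil^0\Dd$ satisfy $(1-p\varphi)^{-1}\varphi x\in M$. Then
\[
\Lambda(x,Y)-\langle\Hh x,Y\rangle\in p\oo .
\]
\end{theo}

\begin{proof}
The transpose of $\varphi'$ is $(p\varphi)^{-1}$. So for $m\in M^*$ we have
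\[
\big\langle p^{-1}x,(1-\varphi')^{-1}m\big\rangle=-\big\langle(1-p\varphi)^{-1}\varphi x,m\big\rangle\in\oo .
\]
By \eqref{BKlat}, the class $c_{x/p}$ therefore pairs integrally with $\Hf(\Q_p,T')$. Local duality identifies $\mathrm{Hom}_\oo(\Hf(\Q_p,T'),\oo)$ with $H^1(\Q_p,T)/\Hf(\Q_p,T)$. Hence $x/p$ is the dual exponential of an element of this quotient.

By Poitou--Tate duality \cite[Theorem 1.7.3]{Ru}, the obstruction to lifting that element to a class of $H^1(\Q,T)$, finite away from $p$, lies in the Pontryagin dual of $\Hf(\Q,V'/T')$. This group is zero by {\bfseries S}. The image of the lift in $\mathcal S$ is $c_{x/p}$, so $c_{x/p}$ is an integral class. By Proposition \ref{key},
\[
p^{-1}\big(\Lambda(x,Y)-\langle\Hh x,Y\rangle\big)=\big\langle c_{x/p},z(Y,-\Hh^*Y)\big\rangle\in\oo .\qedhere
\]
\end{proof}

When Lemma \ref{inv} applies, the condition on $x$ follows from $\varphi x\in M$.

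\section{The supersingular case}\label{ss}

In this section $p$ splits completely in $F$.

\begin{defin}\label{defss}
We say that $V$ is supersingular in the middle if, for every $\pp\mid p$, there are saturated $G_{F_\pp}$-stable submodules $T^-\subset T^0\subset T$ such that:
\begin{itemize}
\item[i)] $T^-$ has degrees $\leq-2$ and $T/T^0$ has degrees $\geq2$ (both may be zero);
\item[ii)] $T^0/T^-$ is the module of trace zero endomorphisms of a crystalline lattice $\rho_\pp$ of rank two and degrees $0,1$;
\item[iii)] the Frobenius of $\rho_\pp$ has distinct eigenvalues, and its trace $a_\pp$ lies in $\mm$.
\end{itemize}
\end{defin}

A refinement $\underline\alpha$ is the choice of an eigenvalue $\alpha_\pp$ for each $\pp$; we call the other one $\beta_\pp$. The nilpotent endomorphisms of $\Dd_\cris(\rho_\pp)$ which kill the $\alpha_\pp$-eigenvector form a line. Take its preimage in $\Dd_\cris(T^0\otimes E)$. The sum of these spaces over $\pp$ is $D_{\underline\alpha}$.

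\begin{proof}[Proof of Theorem \ref{teoB}]
The module $M$ of the induced representation is the sum of the modules attached to the primes $\pp$. We work at first with one summand and drop the index $\pp$.

Write $\alpha\beta=\epsilon p$ with $\epsilon\in\oo^\times$. Let $e_1$ generate $\Fil^1$ in the Fontaine--Laffaille module of $\rho$, and put $e_0=\varphi(e_1)/p$. If $e_0$ were proportional to $e_1$ modulo $\mm$, strong divisibility would force $a$ to be a unit. So $(e_1,e_0)$ is a basis. In this basis, let $\Phi$ be the matrix of Frobenius and define $x_0,x_1$ by
\[
\Phi=\begin{pmatrix}0&-\epsilon\\p&a\end{pmatrix},\qquad
x_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
x_1=\begin{pmatrix}0&p^{-1}\\0&0\end{pmatrix}.
\]
The $\alpha$-eigenvector is $\epsilon e_1-\alpha e_0$. It is not in $\Fil^1$, so $D_{\underline\alpha}$ is regular. On the middle piece, $p\varphi$ has the eigenvalues $p$, $\alpha^2/\epsilon$ and $\beta^2/\epsilon$, all in $\mm$. Hence \eqref{sscond} holds and Lemma \ref{inv} applies.

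Let $M^-\subset M^0\subset M$ correspond to $T^-\subset T^0\subset T$. The matrices $x_0$ and $px_1$ lift uniquely to $\Fil^0M^0$, and we keep the same names for the lifts. Choose the splitting with $M_0=\oo x_0$ and $M_1=\oo px_1$. Then
\[
\varphi x_0,\ \varphi x_1\in M,\qquad\Hh x_0=0,\qquad\Hh x_1=x_1 .
\]

The linear form $x\mapsto\mathrm{tr}((2\Phi-a)x)$ on $M^0/M^-$ is fixed by $\varphi$. Its pullback to $M^0$ has a unique $\varphi$-invariant extension $Y$ to $\Dd$, since $1$ is not an eigenvalue on the quotient. We have $M=M^0+\Fil^2M$ and $\varphi(\Fil^2M)\subset p^2M$. So $Y(M)\subset\oo+p^2Y(M)$, which gives $Y\in M^*$. Directly,
\[
\langle x_0,Y\rangle=-2a,\qquad\langle x_1,Y\rangle=2 .
\]
The matrix $x_\alpha=x_0+2\beta x_1$ sends $\epsilon e_1-\alpha e_0$ to its negative. So $x_\alpha$ spans $\Fil^0\Dd\cap D_1$, and $\langle x_\alpha,Y\rangle=2(\beta-\alpha)$.

Now let $\pp$ vary, and form the $d\times d$ matrices
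\[
P=\big(\Lambda(x_{0,\pp},Y_{\mathfrak q})\big)_{\pp,\mathfrak q},\qquad
Q=\big(\Lambda(x_{1,\pp},Y_{\mathfrak q})\big)_{\pp,\mathfrak q}.
\]
They do not depend on $\underline\alpha$. Theorem \ref{main} gives $P\equiv0$ and $Q\equiv2\cdot\mathrm{Id}$ modulo $p$. By Lemma \ref{pair}, $\Ll(V,D_{\underline\alpha})$ is the determinant of the matrix whose row of index $\pp$ is
\begin{equation}\label{row}
-\frac{P_\pp+2\beta_\pp Q_\pp}{2(\beta_\pp-\alpha_\pp)} .
\end{equation}
The two possible values of this row add up to $-Q_\pp$. By multilinearity, the sum over $\underline\alpha$ is $\det(-Q)\equiv(-2)^d$.

If $a_\pp\in p\oo$, then $\beta_\pp$ and $\beta_\pp-\alpha_\pp=2\beta_\pp-a_\pp$ have valuation $1/2$. In that case \eqref{row} is congruent to $-Q_\pp/2$ modulo $\sqrt p$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoA}]
We may assume that $p\geq5$, that $p$ does not divide the level, and that $p$ is unramified in the coefficient field. Then {\bfseries FL} holds with $h=1$. If $f$ is not ordinary at $\lambda$, then $a_p\in p\oo$ and the two roots are distinct. So $\Ad(f)$ is supersingular in the middle, and it remains to check {\bfseries S}.

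Inertia at $p$ acts on $\bar\rho_f$ through the two fundamental characters of level two, up to twist. Their ratio has order $p+1>2$. So $\bar\rho_f$ remains absolutely irreducible over the quadratic subfield of $\Q(\mu_p)$. For such $\lambda$, Diamond, Flach and Guo \cite{DFG} prove that $\Hf(\Q,V)=\Hf(\Q,V')=0$. They also bound the length of $\Hf(\Q,V/T)$ by the $\lambda$-adic valuation of a non-zero congruence ideal which depends only on $f$. So this group vanishes for all but finitely many $\lambda$. By Flach's pairing \cite{Fl1}, the finite group $\Hf(\Q,V'/T')$ is its dual. Finally $H^0(\Q,V)=0$ by irreducibility, and $H^0(\Q,V')=0$ by weights. Theorem \ref{teoB} with $d=1$ now applies.
\end{proof}

\begin{rem}
For an elliptic curve with surjective representation modulo $p$, Flach's bound \cite{Fl2} gives {\bfseries S} when $p$ does not divide the modular degree. For $X_0(11)$, therefore, no supersingular prime $p\geq5$ is excluded.
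\end{rem}

\section{The ordinary case}\label{ordinary}

\subsection{A general formula}

We begin with some linear algebra. Let $U=\bigoplus U_j$ be a graded free module of finite rank, over a ring in which the relevant $H_j$ make sense. Write $U=U_-\oplus U_0\oplus U_+$ according to the sign of $j$, and $\mathrm{pr}_0$ for the projection onto $U_0$. We call an automorphism $A$ \emph{transversal} if
\[
U=U_+\oplus A(U_0\oplus U_+).
\]
In that case, for $X\in U_0$ there is a unique $y\in U_0\oplus U_+$ with $Ay\in X+U_+$. We define $\Theta(A)\in\mathrm{End}(U_0)$ by
\[
\Theta(A)X=\mathrm{pr}_0(A\Hh y).
\]
Multiplying $A$ on the right by a graded automorphism does not change $\Theta(A)$.

Let $V$ be a representation of $G_\Q$ satisfying {\bfseries FL} and {\bfseries S}. Suppose that there are saturated $G_{\Q_p}$-stable submodules $T^-\subset T^0\subset T$ whose three graded pieces have negative, zero and positive degrees. Choose the splitting of $M$ so that $M_-$ and $M_-\oplus M_0$ correspond to $T^-$ and $T^0$. Both are stable under $A$, so $A$ induces an automorphism $A_0$ of $M_0$.

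\begin{prop}\label{ordprop}
Suppose that $A$ is transversal, that no eigenvalue of $p\varphi$ lies in $1+\mm$, and that $A_0$ has finite order prime to $p$. Let $\Pi_0$ be the projector of $M_0$ onto its $A_0$-invariants. Then $D_+$ is regular and $L_{D_+}$ preserves $M^{\varphi=1}$. Modulo $p$, it is the endomorphism $-\Pi_0\Theta(A)$ of $M_0^{A_0=1}$.
\end{prop}

\begin{proof}
Condition \eqref{sscond} holds and Lemma \ref{inv} applies. Write $\Dd=D_-\oplus D_{0}\oplus D_+$ according to the sign of the slopes. We first compare this decomposition with that of $M$.

Consider either of the decompositions $M_-\oplus(M_0\oplus M_+)$ and $(M_-\oplus M_0)\oplus M_+$, and write $\varphi=\left(\begin{smallmatrix}\varphi_1&B\\0&\varphi_2\end{smallmatrix}\right)$ accordingly. The maps $\varphi_1^{-1}$, $B$ and $\varphi_2$ are integral. In the first case $\varphi_1^{-1}$ is divisible by $p$, and in the second case $B$ and $\varphi_2$ are. So the series
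\[
-\sum_{n\geq0}\varphi_1^{-n-1}B\varphi_2^n
\]
converges to a map divisible by $p$. Its graph is $\varphi$-stable, and spans $D_0\oplus D_+$ in the first case and $D_+$ in the second. It follows that $M$ is the direct sum of its intersections with $D_-$, $D_0$ and $D_+$, and that these are congruent to $M_-$, $M_0$ and $M_+$ modulo $p$. In particular, the $\varphi$-equivariant projector $\Pi$ onto $\Dd^{\varphi=1}$ preserves $M$ and is congruent to $\Pi_0\mathrm{pr}_0$.

Transversality and Nakayama's lemma give $M=(M\cap D_+)\oplus A(\Fil^0M)$. Hence $\Dd=D_+\oplus\varphi(\Fil^0\Dd)$, and applying $\varphi^{-1}$ shows that $D_+$ is regular.

Given $X\in M^{\varphi=1}$, take $y\in\Fil^0M$ with $Ay\in X+D_+$, and put $x=\sum_jp^{-j}y_j$. Then $x\in\Fil^0\Dd$ and $\varphi x=Ay\in M$. It follows that $x\in X+D_+$. Lemma \ref{pair} and Theorem \ref{main} give, modulo $p$,
\[
L_{D_+}X\equiv-\Pi(\Hh x)=-\Pi(\varphi\Hh x)=-\Pi(A\Hh y)\equiv-\Pi_0\Theta(A)\,\mathrm{pr}_0X .\qedhere
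\]
\end{proof}

\begin{rem}\label{remord}
For the ordinary submodule $D_-$, the corresponding vector $x$ lies in $M_0$. Then $\Hh x=0$, and we only obtain $L_{D_-}\equiv0\pmod p$.
\end{rem}

\subsection{Symmetric powers}

\begin{lemma}\label{sl2}
Let $m,n\geq1$. Let $U$ be the module of forms of degree $2m$ in $\xi,\eta$, graded so that $\xi^{m+i}\eta^{m-i}$ has degree $in$. The substitution $\nu:\xi\mapsto\xi-\eta$, $\eta\mapsto\eta$ is transversal, and $\Theta(\nu)$ is multiplication by
\[
\theta_{m,n}=\sum_{i=1}^m(-1)^{m+i}\binom mi\binom{m+i}iH_{in}=\int_0^1\frac{1-P_m(2x^n-1)}{1-x}\,dx>0 .
\]
If the degrees $\pm in$ are replaced by $\pm n_i$ with $n_i>0$, the same sum with $H_{n_i}$ in place of $H_{in}$ gives $\Theta(\nu)$.
\end{lemma}

\begin{proof}
The modules $U_+$ and $\nu(U_0\oplus U_+)$ consist of the multiples of $\xi^{m+1}$ and of $(\xi-\eta)^m$. They are complementary because $\xi$ and $\xi-\eta$ form a basis of the linear forms.

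For $X=\xi^m\eta^m$ we have $\nu y=\xi^m(\eta-\xi)^m$, so
\[
y=(-1)^m\xi^m(\xi+\eta)^m=(-1)^m\sum_i\binom mi\xi^{m+i}\eta^{m-i}.
\]
The coefficient of $\xi^m\eta^m$ in $\nu(\xi^{m+i}\eta^{m-i})$ is $(-1)^i\binom{m+i}i$. This gives the sum. The integral follows from
\[
P_m(2x-1)=\sum_{i=0}^m(-1)^{m+i}\binom mi\binom{m+i}ix^i,\qquad P_m(1)=1,\qquad H_j=\int_0^1\frac{1-x^j}{1-x}\,dx .
\]
It is positive because $P_m$ is not constant and $|P_m|\leq1$ on $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoC}]
Normalize $\rho_f$ to have degrees $0$ and $k-1$. In its Fontaine--Laffaille module, let $\eta$ generate the unramified submodule and let $\xi$ generate $\Fil^{k-1}$. The matrix $A$ is triangular in this basis. By full faithfulness, $\bar\rho_f$ splits on $G_{\Q_p}$ exactly when the off-diagonal entry lies in $\mm$. So this entry is a unit. After rescaling $\eta$, the matrix $A$ is $\nu$ times a diagonal matrix.

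The slopes of $\varphi$ on $\Dd_\cris(V)$ are multiples of $k-1$. So $p\varphi$ has a unit eigenvalue only if $k=2$, and that eigenvalue is $\alpha^2/\varepsilon(p)$. Since $\chi(p)=1$ we have $A_0=1$. Proposition \ref{ordprop} and Lemma \ref{sl2} give $\Ll(V,D_+)\equiv-\theta_{m,k-1}$.

Clearly $\theta_{1,n}=2H_n$. The value $\theta_{m,1}=2H_m$ is the classical integral $\int_{-1}^1(1-P_m(z))(1-z)^{-1}dz$.
\end{proof}

\subsection{The standard and adjoint representations of Siegel--Hilbert forms}\label{Siegel}

Let $\pi$ have weight $g+1\leq k_{\tau,1}\leq\dots\leq k_{\tau,g}$. We use only the following properties of $V_\sta$. It takes values in $\mathrm{SO}_{2g+1}(\oo)$. It is crystalline above $p$, with degrees $0,\pm h_{\tau,1},\dots,\pm h_{\tau,g}$ at $\tau$, where $h_{\tau,i}=k_{\tau,g+1-i}-i$. It is ordinary, which means that each $G_{F_\pp}$ preserves a full flag whose graded characters have increasing degrees at every $\tau\mid\pp$. We take $p>[F:\Q]$ and $p>4h_{\tau,1}+1$ for all $\tau$, and we write $f_\pp=[F_\pp:\Q_p]$.

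The Fontaine--Laffaille module of $V_\sta$ at $\pp$ is a sum of quadratic modules indexed by the $\tau\mid\pp$, and Frobenius permutes them cyclically. In each of them, the Hodge flag and the ordinary flag are opposite and self-dual. They define a splitting into lines. We use it to identify the module with the standard split quadratic module, with weights $0,\pm\epsilon_1,\dots,\pm\epsilon_g$, where $\epsilon_i$ has degree $h_{\tau,i}$.

The divided Frobenius from the $\tau$-component to the next one is then an orthogonal matrix $A_\tau$ which preserves the ordinary flag. The middle character of this flag is trivial, because $\det V_\sta=1$. After changing signs of the middle basis vectors, we may therefore assume that every $A_\tau$ lies in the lower Borel subgroup $B^-$ of $\mathrm{SO}_{2g+1}$.

Let $U$ be the standard or the adjoint representation of $\mathrm{SO}_{2g+1}$, according to $V$. Each $\tau$ defines a grading of $U$, and so a map $\Theta_\tau$. The decomposition $U_-\oplus U_0\oplus U_+$ does not depend on $\tau$. The space $U_0$ is the zero weight space, of dimension $1$ or $g$. We define
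\begin{equation}\label{defR}
R\big((A_\tau)_\tau\big)=\prod_{\pp\mid p}\det\Big(-\frac1{f_\pp}\sum_{\tau\mid\pp}\Theta_\tau(A_\tau)\ \Big|\ U_0\Big).
\end{equation}
This is a rational function on $\prod_\tau B^-$, defined over $\Q$ and regular on the open set where all the $A_\tau$ are transversal.

\begin{prop}\label{nonzero}
This open set is not empty, and $R$ is not identically zero.
\end{prop}

\begin{proof}
We work over $\mathbb C$ and take all the $A_\tau$ equal to one matrix $A$. Consider the $g$ positive roots
\[
\epsilon_1\pm\epsilon_2,\quad\epsilon_3\pm\epsilon_4,\quad\dots,
\]
followed by $\epsilon_g$ if $g$ is odd. They are strongly orthogonal, so the corresponding copies of $\mathrm{SL}_2$ commute. Their coroots form a basis of the Cartan algebra, and the product of their reflections is $w_0=-1$.

Let $A$ be the product of the elements $\nu$ of these copies. Each $\nu$ lies in the big Bruhat cell of its $\mathrm{SL}_2$. So $A=bw_0b'$ with $b,b'$ in the upper Borel subgroup. Then $A(U_0\oplus U_+)=b(U_0\oplus U_-)$ is a complement of $U_+$, and $A$ is transversal.

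Suppose that $U$ is the adjoint representation, and let $\gamma$ be one of our roots. The algebra $\mathfrak{sl}_2$ of $\gamma$ is a graded subspace of $U$ on which $A$ acts through $\nu$. By Lemma \ref{sl2}, the coroot of $\gamma$ is an eigenvector of $\Theta_\tau(A)$ with eigenvalue $2H_n$, where $n>0$ is the degree of $\gamma$ at $\tau$. So the $\Theta_\tau(A)$ are simultaneously diagonal with positive entries.

Suppose that $U$ is the standard representation. If $g$ is odd, we argue in the same way with the subspace of weights $0,\pm\epsilon_g$, and find $\Theta_\tau(A)=2H_{h_{\tau,g}}$. If $g$ is even, we modify $A$ on the subspace of weights $0,\pm\epsilon_{g-1},\pm\epsilon_g$. We identify this subspace with binary quartics and let $A$ act there by $\nu$. The new matrix lies in $B^-$ and is transversal block by block. The last assertion of Lemma \ref{sl2} gives
\[
\Theta_\tau(A)=6\big(H_{h_{\tau,g-1}}-H_{h_{\tau,g}}\big)>0 .
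\]
In all cases no factor of \eqref{defR} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teoD}]
We apply Proposition \ref{ordprop} to $\mathrm{Ind}_F^\Q V$. Its module $M_0$ is a sum of copies of $U_0$ indexed by $\tau$. The automorphism $A_0$ permutes cyclically the $f_\pp$ copies above each $\pp$, so its order is prime to $p$. The invariants are the diagonal copies, and $\Pi_0$ averages over the $\tau\mid\pp$. Hence $L_{D_+}$ is congruent to a block diagonal matrix with blocks $-f_\pp^{-1}\sum_{\tau\mid\pp}\Theta_\tau(A_\tau)$. Taking determinants gives the congruence.

For a given weight, only finitely many functions $R$ occur. By Proposition \ref{nonzero}, their reductions modulo $p$ are defined on a dense open set and are non-zero when $p$ is large. This proves the last assertion.
\end{proof}

\end{document}
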